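# Generic rotations do not divide the sphere: a proof by moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conley, Grebík and Pikhurko proved that if the translates of a function on the sphere by a generic tuple of rotations sum to 1, then the function is constant. We prove this in a few lines, using a change of variables, one determinant and the Weierstrass approximation theorem. No spherical harmonics are needed. As a separate application, we show that three generic rotations suffice, however many other rotations are fixed in advance.

## 1. Introduction

Let $S$ be the unit sphere in $\mathbb R^d$, with its rotation-invariant surface measure $\mu$. A tuple $\gamma=(\gamma_1,\dots,\gamma_r)\in\mathrm{SO}(d)^r$ is *generic* if every polynomial with rational coefficients in the $d^2r$ matrix entries that vanishes at $\gamma$ vanishes on all of $\mathrm{SO}(d)^r$.

**Theorem 1.** *Let $d,r\ge2$ and let $\gamma\in\mathrm{SO}(d)^r$ be generic. If $f\in L^1(S,\mu)$ satisfies*

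$$\sum_{i=1}^r f(\gamma_i^{-1}x)=1\quad\text{for almost every }x\in S,\tag{1}$$

*then $f=1/r$ almost everywhere.*

For $f\in L^2(S,\mu)\subseteq L^1(S,\mu)$, this is the main theorem of Conley, Grebík and Pikhurko [1, Theorem 1.1]. It implies that the images of a measurable set under a generic tuple of rotations never partition the sphere.

**Previous work.** The proof in [1, Section 2] expands $f$ in spherical harmonics. In each degree it constructs a determinant that is a rational polynomial in the rotations and is non-zero at $(I,\dots,I)$. Most of the work goes into this construction. The proof uses:

- the orthogonal decomposition of $L^2(S,\mu)$ into the spaces $\mathcal H_n$ of spherical harmonics;
- the Gegenbauer polynomials and the rationality of their coefficients;
- the fact that zonal harmonics span $\mathcal H_n$;
- the Funk–Hecke formula;
- the density of rational points on $S$, together with a Gram-matrix argument, to obtain a basis of zonal harmonics with rational poles;
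- a second Gram-matrix argument, to express invertibility in that basis.

The only later treatment I know is by Grebík, Ikenmeyer and Pikhurko [2]. It also uses spherical harmonics, zonal bases, the Funk–Hecke formula and Gram matrices. Put $\ell=\lfloor r/2\rfloor$ if $d\ge3$, and $\ell=1$ if $d=2$. They prove [2, Theorem 1.2] that, for any fixed $\gamma_{\ell+1},\dots,\gamma_r$, the tuples $(\gamma_1,\dots,\gamma_\ell)$ for which (1) has a non-constant $L^2$ solution form a null and meagre set. They also show that $\ell=1$ is not enough when $r=4$ and $d$ is odd, and they suggest that $\ell=2$ may always be enough.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It keeps one idea from [1], that of testing a determinant at $(I,\dots,I)$, and needs none of the six ingredients above. We apply the idea to the ordinary moments of $f-1/r$. The relevant matrix can then be written down at once, and its entries are visibly integer polynomials. The only approximation fact needed is the density of polynomials, which the earlier proofs also use, through the completeness of spherical harmonics.

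The same determinant also gives the following result, which is not needed for Theorem 1.

**Theorem 2.** *Let $d\ge2$ and $r\ge3$, and fix any $\gamma_4,\dots,\gamma_r\in\mathrm{SO}(d)$. The triples $(\gamma_1,\gamma_2,\gamma_3)$ for which (1) has a non-constant solution in $L^1(S,\mu)$ form a Haar-null and meagre subset of $\mathrm{SO}(d)^3$.*

This improves the bound $\lfloor r/2\rfloor$ of [2] whenever $d\ge3$ and $r\ge8$. It does not decide whether two rotations always suffice.

## 2. Proof of Theorem 1

We use the usual notation for Kronecker powers. For $x\in\mathbb R^d$, the vector $x^{\otimes n}\in\mathbb R^{d^n}$ lists all products $x_{j_1}\cdots x_{j_n}$. For a $d\times d$ matrix $B$, the $d^n\times d^n$ matrix $B^{\otimes n}$ has entries $B_{j_1k_1}\cdots B_{j_nk_n}$. For $n=0$ both equal $1$. Multiplying out gives $(Bx)^{\otimes n}=B^{\otimes n}x^{\otimes n}$.

*Proof.* Put $g=f-1/r$, and for $n\ge0$ let $m_n=\int_S g(x)\,x^{\otimes n}\,d\mu(x)$. By (1) and the rotation invariance of $\mu$,

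$$
0=\sum_{i=1}^r\int_S g(\gamma_i^{-1}x)\,x^{\otimes n}\,d\mu(x)
=\sum_{i=1}^r\int_S g(x)\,(\gamma_ix)^{\otimes n}\,d\mu(x)
=\Big(\sum_{i=1}^r\gamma_i^{\otimes n}\Big)m_n .
$$

The determinant

$$D_n(\beta_1,\dots,\beta_r)=\det\big(\beta_1^{\otimes n}+\dots+\beta_r^{\otimes n}\big)$$

is a polynomial with integer coefficients in the entries of the matrices $\beta_i$, and $D_n(I,\dots,I)=r^{d^n}\ne0$. Since $\gamma$ is generic, $D_n(\gamma)\ne0$. Hence $m_n=0$ for every $n$.

Thus $g$ integrates to zero against every monomial, and so, by the Weierstrass approximation theorem, against every continuous function on $S$. Therefore $g=0$ almost everywhere. ∎

**Remark.** The coordinates of $x^{\otimes n}$ contain repetitions, and monomials of different degrees satisfy linear relations on $S$. Neither matters, because $\sum_i\gamma_i^{\otimes n}$ is invertible on all of $\mathbb R^{d^n}$. This is why we never have to construct a basis for a space of functions on the sphere.

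## 3. A further application: proof of Theorem 2

The proof above used genericity only to obtain $D_n(\gamma)\ne0$ for all $n$. So the exceptional triples in Theorem 2 lie in the union of the zero sets of the countably many polynomials

$$Q_n(\beta_1,\beta_2,\beta_3)=D_n(\beta_1,\beta_2,\beta_3,\gamma_4,\dots,\gamma_r).$$

A real-analytic function on a connected real-analytic manifold either vanishes identically or has a null zero set. (See [4] for domains in Euclidean space; the general case follows by using charts and the identity theorem.) Moreover, a closed Haar-null subset of $\mathrm{SO}(d)^3$ is nowhere dense. It therefore suffices to show that no $Q_n$ vanishes identically on $\mathrm{SO}(d)^3$. A reduction of this kind is also used in [2].

The idea is to rotate through imaginary angles, in the spirit of Weyl's unitary trick. The three free terms then become large enough to dominate all the fixed ones.

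**Step 1. There are $X_1,X_2,X_3$ that generate the Lie algebra $\mathfrak{so}(d)$ and have sum zero.**

Generation by two elements is classical for semisimple Lie algebras [3], but here is a direct check. Let $E_{ab}=e_ae_b^T-e_be_a^T$. Then $[E_{ab},E_{bc}]=E_{ac}$ for distinct $a,b,c$, and two such matrices with disjoint index pairs commute. Put $R_k=\sum_{j=k}^{d-1}E_{j,j+1}$, with $R_d=0$, and take

$$X_1=E_{12},\qquad X_2=R_2,\qquad X_3=-X_1-X_2.$$

For $1\le k\le d-2$,

$$[E_{k,k+1},[E_{k,k+1},R_{k+1}]]=[E_{k,k+1},E_{k,k+2}]=-E_{k+1,k+2}.$$

So a Lie subalgebra containing $E_{k,k+1}$ and $R_{k+1}$ also contains $E_{k+1,k+2}$ and $R_{k+2}$. By induction, the subalgebra generated by $X_1$ and $X_2$ contains every $E_{k,k+1}$, and hence every $E_{ab}$.

**Step 2. Removing the invariant vectors.**

Fix $n$. The map $\rho(\beta)=\beta^{\otimes n}$ is a unitary representation of $\mathrm{SO}(d)$ on $\mathbb C^{d^n}$. Let $U$ be the space of vectors fixed by every $\rho(\beta)$, and let $W=U^\perp$. Both spaces are invariant. Any sum of $r$ operators $\rho(\beta)$ acts on $U$ as multiplication by $r$, so we are done if $W=0$. Otherwise, restrict all operators to $W$, and put

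$$A=\sum_{k=4}^r\rho(\gamma_k),\qquad H_j=-\mathrm i\,d\rho(X_j)\quad(j=1,2,3).$$

The operators $H_j$ are Hermitian and have sum zero, and $\rho(e^{sX_j})=e^{\mathrm isH_j}$ for real $s$.

By Step 1, a vector of $W$ killed by all three $H_j$ is killed by $d\rho(\mathfrak{so}(d))$. Since $\mathrm{SO}(d)$ is connected, such a vector lies in $U\cap W=0$. Writing $|H|=(H^2)^{1/2}$, we conclude that, in the positive semidefinite order,

$$|H_1|+|H_2|+|H_3|\succeq cI\quad\text{for some }c>0.$$

**Step 3. Imaginary angles.**

For every real $u$ we have $e^u\ge u+|u|$. Apply this to the eigenvalues of each $tH_j$, where $t>0$, and add:

$$\sum_{j=1}^3e^{tH_j}\succeq t\sum_{j=1}^3H_j+t\sum_{j=1}^3|H_j|\succeq ctI.$$

Hence $A+\sum_je^{tH_j}$ is invertible as soon as $ct>\|A\|$. The entire function

$$F(z)=\det\Big(A+\sum_{j=1}^3e^{zH_j}\Big)$$

is therefore not identically zero, so it cannot vanish on the whole imaginary axis. Choose a real $s$ with $F(\mathrm is)\ne0$. The matrices $e^{sX_j}$ lie in $\mathrm{SO}(d)$, and

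$$Q_n\big(e^{sX_1},e^{sX_2},e^{sX_3}\big)=r^{\dim U}F(\mathrm is)\ne0.$$

This proves Theorem 2. ∎
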